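\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Moments and Central Limit Theorems for Random Simplices in High-Dimensional Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Klee asked in 1969 for the expected volume of a simplex whose vertices are chosen at random from a convex body $K\subset\R^n$. We answer the question asymptotically for every $K$. As $n\to\infty$, the expected fraction of $K$ covered by the simplex is
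\[
\pi^{-1/2}\,e^{(2-\beta_K)/8}\,\big(eL_K^2/n\big)^{n/2}\,\big(1+O(n^{-c})\big),
\]
uniformly in $K$. Here $L_K$ is the isotropic constant, and $n\beta_K$ is the variance of the squared norm of a uniform point after standardization. We also find the moments of every fixed real order greater than $-1$, and we prove a central limit theorem for the logarithmic volume with error $O(1/\sqrt{\log n})$. The results come from one formula: the moment generating function of the log-determinant of a log-concave sample is asymptotically the Gaussian one, a ratio of multivariate Gamma functions, times one explicit factor. No symmetry or independence of coordinates is assumed.
\end{abstract}

\noindent\textbf{Keywords:} Random simplex, Sylvester's problem, random determinant, log-concave distribution, central limit theorem, multivariate Gamma function.

\noindent\textbf{AMS Subject Classification:} Primary 60D05, 52A22; secondary 52A23, 60F05.

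\section{Introduction}\label{intro}

The classical problems on random simplices were posed in a small fixed dimension. Let $X_0,\dots,X_n$ be independent uniform points in a convex body $K\subset\R^n$, write $|\cdot|$ for volume, and set
\[
V(K)=\frac{|\mathrm{conv}(X_0,\dots,X_n)|}{|K|}.
\]
The probability that $n+2$ uniform points are not in convex position equals $(n+2)\E V(K)$, so finding $\E V(K)$ in the plane is Sylvester's four point problem. Klee (1969) asked for $\E V(K)$ in higher dimensions, in particular when $K$ is itself a simplex. Kingman (1969) found the answer for ellipsoids. For polytopes, even dimension three calls for long computations; see Mannion (1994) and Buchta and Reitzner (2001) for the tetrahedron, and Zinani (2003) for the cube. For a general body the second moment of $V(K)$ is explicit, and comparison of moments then determines $\E V(K)$ up to a factor $C^n$ (Milman and Pajor (1989)). The thin-shell theorem of Klartag and Lehec (2025) can be used to reduce this factor to a power of $n$, but it does not identify the power.

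More recent work concerns the fluctuations of the volume as $n\to\infty$. Grote et al.\ (2019) prove central limit theorems (CLTs) for Gaussian, beta and spherical vertices, starting from the moment formulas of Miles (1971). Heiny et al.\ (2022) and Gusakova et al.\ (2023) treat rotationally invariant and elliptical laws. Alonso-Guti\'errez et al.\ (2021) treat independent coordinates and $\ell_q$-balls, using the logarithmic law for determinants with independent entries (Nguyen and Vu (2014); see also Bao et al.\ (2015)). Each of these results relies on rotational symmetry or on a representation by independent coordinates. A general convex body has neither.

In this paper we treat all convex bodies, and more generally all log-concave laws.
\begin{itemize}
\item In Section \ref{sec:gram} we find the real moments of the Gram determinant of $p\le n$ independent log-concave vectors in $\R^n$, with relative error $O(n^{-c})$. The proof is in Section \ref{pf1}.
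\item In Section \ref{sec:clt} we derive the CLT for the logarithm of this determinant when $p/n\to y\in(0,1]$, and a Berry--Esseen bound. The proof is in Section \ref{pf2}.
\item In Section \ref{sec:klee} we obtain the mean, the other moments and the limit law of $V(K)$ for every $K$. The proof is in Section \ref{pf3}.
\end{itemize}

To our knowledge, the asymptotic value of $\E V(K)$ and the limit law of $\log V(K)$ have not been obtained before for a general convex body. Our starting point is the method of Jiang and Yang (2013). They write the moment generating function of a log-determinant statistic as a ratio of multivariate Gamma functions and expand it. This works even in the critical case $p/n\to1$, which is the case of a full-dimensional simplex. Their exact formulas come from normal or spherical samples. We show that the Gamma formula for the determinant remains true for every log-concave law, up to one explicit factor and a small error, and then use it as they do.

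Section \ref{main} states the results, and Section \ref{numerics} compares them with known exact values. Section \ref{discussion} describes the method and lists some open problems. All proofs are in Section \ref{proofs}.

\section{Main Results}\label{main}

A probability measure is \emph{log-concave} if it has a log-concave density on the affine hull of its support. Let $\cL_n$ be the class of log-concave laws $\mu$ on $\R^n$ such that $X\sim\mu$ satisfies $\E XX^\top=\Id_n$. We do not require $\E X=0$. Any log-concave law not supported on a proper linear subspace is brought into $\cL_n$ by a linear map. Define
\[
\kappa(\mu)=\frac{\Var(|X|^2)}{n}-2 .
\]
Thus $\kappa\ge-2$, and $\kappa=0$ for the standard normal law.

\subsection{Moments of Gram Determinants}\label{sec:gram}

Let $X_1,\dots,X_p$ be i.i.d.\ with law $\mu\in\cL_n$, where $1\le p\le n$, and put
\[
D=\det\big(\langle X_i,X_j\rangle\big)_{1\le i,j\le p}.
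\]
The simplex with vertices $0,X_1,\dots,X_p$ has $p$-dimensional volume $\sqrt D/p!$. For the standard normal law, $D$ is a Wishart determinant, and for $s>-1/2$,
\begin{equation}\label{wishart}
\E D^s=2^{ps}\,\frac{\Gamma_p(\frac n2+s)}{\Gamma_p(\frac n2)},\qquad
\Gamma_p(z)=\pi^{p(p-1)/4}\prod_{i=1}^p\Gamma\Big(z-\frac{i-1}2\Big);
\end{equation}
see Section 3.2 of Muirhead (1982). Our first theorem extends this formula to $\cL_n$.

\begin{theorem}\label{T1}
Let $J\subset(-1/2,\infty)$ be a compact interval. There are constants $c,C>0$, depending only on $J$, such that for all $1\le p\le n$, $\mu\in\cL_n$ and $s\in J$,
\[
\E D^s=2^{ps}\,\frac{\Gamma_p(\frac n2+s)}{\Gamma_p(\frac n2)}\,
\exp\Big\{\frac{s(s-1)}2\cdot\frac pn\cdot\kappa(\mu)\Big\}\,(1+\varepsilon),
\qquad |\varepsilon|\le Cn^{-c}.
\]
\end{theorem}

The range $s>-1/2$ cannot be enlarged, since the Gaussian moment is infinite when $s=-1/2$ and $p=n$. For i.i.d.\ centered coordinates, $\kappa$ is the fourth cumulant of a coordinate. With $s=2$ and $p=n$, the factor $e^{\kappa}$ then agrees with the fourth moment formula of Nyquist et al.\ (1954).

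\subsection{Central Limit Theorem for the Logarithmic Volume}\label{sec:clt}

For normal samples with $p=n$, the asymptotic normality of $\log D$ goes back to Goodman (1963). For $\mu\in\cL_n$ and $2\le p\le n$, set
\begin{equation}\label{sigma}
\sigma^2=\sum_{m=n-p+1}^n\frac2m+\frac pn\,\kappa(\mu),\qquad
Z_n=\frac1\sigma\Big(\log D-\log\frac{n!}{(n-p)!}+\frac{\sigma^2}2\Big).
\end{equation}
Since $\kappa\ge-2$, we have $\sigma^2\ge p(p-1)/n^2>0$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{T2}
(i) Assume $p/n\to y\in(0,1]$. Then $Z_n$ converges in distribution to $N(0,1)$ for every sequence of laws $\mu\in\cL_n$.

(ii) There is a universal constant $C$ such that $\sup_x|\Prob(Z_n\le x)-\Phi(x)|\le C/\sigma$ for all $2\le p\le n$ and $\mu\in\cL_n$.
\end{theorem}

Suppose $y<1$ and $\kappa\to-2$, as happens for the Euclidean ball. Then $\sigma^2\to-2[y+\log(1-y)]$. This is the variance found in Theorem 6 of Jiang and Yang (2013) for sample correlation matrices, which are Gram matrices of vectors of fixed length.

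\subsection{Random Simplices in a Convex Body}\label{sec:klee}

Let $X$ be uniform in $K\subset\R^n$ with covariance matrix $\Sigma$, and let $\widetilde X=\Sigma^{-1/2}(X-\E X)$. Define
\[
L_K=\Big(\frac{\det\Sigma}{|K|^2}\Big)^{1/(2n)},\qquad \beta_K=\frac{\Var(|\widetilde X|^2)}n .
\]
Both are affine invariants, and $\beta_K$ is bounded by a universal constant (Lemma \ref{thin}). The classical second moment identity is $\E V(K)^2=(n+1)L_K^{2n}/n!$.

\begin{theorem}\label{T3}
The following hold uniformly over all convex bodies $K\subset\R^n$, $n\ge2$.

(i) For $a$ in a compact subset of $(-1,\infty)$, with constants depending only on that set,
\[
\E V(K)^a=\Big(\frac{2^{(n+1)/2}L_K^n}{n!}\Big)^a\,
\frac{\Gamma_{n+1}(\frac{n+1+a}2)}{\Gamma_{n+1}(\frac{n+1}2)}\,
\exp\Big\{\frac{a(a-2)(\beta_K-2)}8\Big\}\big(1+O(n^{-c})\big).
\]

(ii) In particular,
\begin{equation}\label{mean}
\E V(K)=\frac{e^{(2-\beta_K)/8}}{\sqrt\pi}\Big(\frac{eL_K^2}n\Big)^{n/2}\big(1+O(n^{-c})\big).
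\end{equation}

(iii) For a universal constant $C$,
\[
\sup_{x\in\R}\Big|\Prob\Big(\frac{\log V(K)-n\log L_K+\frac12\log n!}{\sqrt{\frac12\log n}}\le x\Big)-\Phi(x)\Big|\le\frac C{\sqrt{\log n}}.
\]
\end{theorem}

The simplex, which is the case singled out by Klee, now follows by computing two constants.

\begin{coro}\label{C1}
Let $S_n$, $Q_n$ and $B_n$ be a simplex, a cube and a ball in $\R^n$. Up to factors $1+O(n^{-c})$,
\[
\E V(S_n)=\frac{\sqrt2\,e^{-7/4}}{(en)^{n/2}},\qquad
\E V(Q_n)=\frac{e^{3/20}}{\sqrt\pi}\Big(\frac e{12n}\Big)^{n/2},\qquad
\E V(B_n)=\frac{e^{-3/4}\sqrt n}{(2\pi n)^{n/2}}.
\]
\end{coro}

\section{Comparison with Exact Values}\label{numerics}

The formula for the ball in Corollary \ref{C1} agrees, constant included, with the Stirling expansion of Kingman's exact formula. Table \ref{tab} compares the main term of \eqref{mean} with the classical planar values and with the three-dimensional values cited in Section \ref{intro}. Although the theorem is asymptotic, the two columns differ by less than three percent in each of these cases. The table plays no part in the proofs.

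\begin{table}[h]
\caption{Exact values of $\E V(K)$ and the main term of \eqref{mean}}\label{tab}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$K$ & $\beta_K$ & Exact value & Main term\\
\hline
disc & $2/3$ & $35/(48\pi^2)\approx0.07388$ & $0.07209$\\
square & $4/5$ & $11/144\approx0.07639$ & $0.07424$\\
triangle & $6/5$ & $1/12\approx0.08333$ & $0.08155$\\
ball in $\R^3$ & $4/7$ & $9/715\approx0.01259$ & $0.01242$\\
cube in $\R^3$ & $4/5$ & $3977/216000-\pi^2/2160\approx0.01384$ & $0.01360$\\
tetrahedron & $32/21$ & $13/720-\pi^2/15015\approx0.01740$ & $0.01732$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions and Discussions}\label{discussion}

We have shown that in high dimensions the moments of $V(K)$ are determined by the two numbers $L_K$ and $\beta_K$.

The proof starts from Girko's method of perpendiculars, also used by Nguyen and Vu (2014). It writes $D$ as a product of squared lengths of projections onto a decreasing chain of random subspaces. For normal samples these factors are independent chi-square variables, which gives \eqref{wishart}. In general the chain is not uniformly distributed, and it is correlated with the factors. Results on marginals along uniformly random subspaces, such as Klartag (2007), therefore do not apply.

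Two observations replace the missing invariance. First, after multiplication by an explicit function of the current marginal, each factor has the chi-square moment up to a summable error. Second, the traceless part of any fixed matrix contracts along the chain at the same rate as along a uniformly random chain. We apply this contraction to a Stein kernel, built from the Poincar\'e inequality as in Courtade et al.\ (2019), and conclude that the last marginals are nearly normal. One estimate in Lemma \ref{increment} is a fourth moment counterpart of the CLT for inner products of Jiang, Lee and Vempala (2020).

We leave three problems open.
\begin{enumerate}
\item The exponent $c$ produced by our proof is small. What is the true order of the error in \eqref{mean}?
\item Theorem \ref{T1} holds for all $p$, but its error is too large to give a CLT in general when $p/n\to0$. In that regime $\sigma$ tends to zero.
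\item It would be interesting to have an analogue of \eqref{mean} for the convex hull of $\lambda n$ points, with $\lambda>1$ fixed.
\end{enumerate}
We do not determine which body maximizes $\E V(K)$. By \eqref{mean}, that problem agrees up to a bounded factor with the problem of maximizing $L_K^n$.

\section{Proofs}\label{proofs}

For matrices and tensors, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Hilbert--Schmidt inner product and norm. For a random variable, $\|Z\|_r=(\E|Z|^r)^{1/r}$. We enlarge $J$ so that it contains $[-1/4,2]$, take $s\in J$, and write
\[
\theta=\frac{s(s-1)}2 .
\]
Positive constants $c,C$, and those in $O(\cdot)$, depend only on $J$ and on any subscripts shown. They may change from line to line.

We use the notation $\cL_m$ on any Euclidean space of dimension $m$. The orthogonal projection of a law in $\cL_m$ onto a $k$-dimensional subspace belongs to $\cL_k$. A law in $\cL_m$ with mean $b$ has covariance $\Id-bb^\top$, so $|b|\le1$.

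Let $P_F$ be the orthogonal projection onto a subspace $F$. For a matrix $A$, its traceless compression to $F$ is
\[
A_F=P_FAP_F-\frac{\tr(P_FAP_F)}{\dim F}\,P_F .
\]
Then $\|A_F\|\le\|P_FAP_F\|\le\|A\|$, and $(A_F)_{F'}=A_{F'}$ whenever $F'\subset F$.

\subsection{A Preparation}

We quote three results on log-concave laws.

\begin{lemma}[Klartag (2023)]\label{poincare}
There is a universal $C_0$ such that, with $\ell_m=C_0\log(m+1)\ge1$, the following holds. If $Y$ is log-concave in $\R^m$ with covariance matrix at most $\Id_m$, then
\[
\Var f(Y)\le\ell_m\,\E|\nabla f(Y)|^2
\]
for every $C^1$ function $f$ of polynomial growth.
\end{lemma}

The result is stated there for centered vectors with identity covariance. The version above follows because $Y$ is the image of such a vector, of dimension at most $m$, under an affine contraction.

\begin{lemma}[Carbery and Wright (2001), Theorems 7 and 8]\label{CW}
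Let $Y$ be log-concave in any dimension, and let $f$ be a polynomial of degree at most $d$ with $\|f(Y)\|_1>0$. Then, for $r\ge1$ and $\epsilon>0$,
\[
\|f(Y)\|_r\le C_{d,r}\|f(Y)\|_1,\qquad
\Prob\big(|f(Y)|\le\epsilon\|f(Y)\|_1\big)\le C_d\,\epsilon^{1/d}.
\]
\end{lemma}

\begin{lemma}[Klartag and Lehec (2025)]\label{thin}
If $Y$ is log-concave in $\R^m$ with mean zero and identity covariance, then $\Var(|Y|^2)\le Cm$ for a universal $C$.
\end{lemma}

Lemma \ref{thin} enters the proofs only in Theorem \ref{T3}(iii). Next, define
\[
g_m(s)=\E\Big(\frac{\chi^2_m}m\Big)^s=\Big(\frac2m\Big)^s\frac{\Gamma(\frac m2+s)}{\Gamma(\frac m2)} .
\]
By Stirling's formula (compare Lemma 5.1 of Jiang and Yang (2013)),
\begin{equation}\label{stirling}
\log g_m(s)=\frac{s(s-1)}m+O\Big(\frac{|s|}{m^2}\Big),
\end{equation}
uniformly for $m\ge1$ and $s\in J$, and also for complex $|s|\le1/4$. The factor $|s|$ is present because the remainder is analytic and vanishes at $s=0$.

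For the rest of this subsection let $Y\sim\nu\in\cL_m$, $b=\E Y$ and $\ell=\ell_m$, and put
\[
\xi=\frac{|Y|^2}m,\qquad v=\frac Y{|Y|},\qquad t=t(\nu)=\Var(|Y|^2)-2m .
\]
We write $Z=\tO(z)$ if $|Z|\le C\ell^Cz$ almost surely. We write $Z=\tO_*(z)$ if $\|Z\|_r\le C_r\ell^{C_r}z$ for every $r\ge1$.

For any matrix $B$, Lemma \ref{poincare} gives
\begin{equation}\label{quad}
\E\,Y^\top BY=\tr B,\qquad \Var(Y^\top BY)\le4\ell\|B\|^2 .
\end{equation}
Hence $-2m\le t\le4\ell m$, and Lemma \ref{CW} gives $\xi-1=\tO_*(m^{-1/2})$. The same lemma shows that $\|\xi\|_r\le C_r$ and $\Prob(\xi\le\epsilon)\le C\sqrt\epsilon$. In particular $v$ is defined almost surely. The moments of $\xi$ are therefore bounded for exponents in a neighborhood of $J$, and H\"older's inequality yields
\begin{equation}\label{holder}
\E(\xi^s1_\Omega)\le C\,\Prob(\Omega)^c\qquad\text{for every event }\Omega .
\end{equation}
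Let $G=\{|\xi-1|\le1/2\}$. By Markov's inequality and \eqref{holder},
\begin{equation}\label{bad}
\Prob(G^c)+\E(\xi^s1_{G^c})\le C_r\,m^{-r}\qquad\text{for every }r\ge1 .
\end{equation}

\begin{lemma}\label{direction}
For every $m\times m$ matrix $B$,
\[
v^\top Bv=\frac{\tr B}m+\tO_*\Big(\frac{\|B\|}m\Big),\qquad
\E\,v^\top Bv=\frac{\tr B}m+\tO\Big(\frac{\|B\|}{m^{3/2}}\Big).
\]
\end{lemma}

\begin{proof}
Subtracting a multiple of the identity, we may assume $\tr B=0$. Then $\xi\,v^\top Bv=Y^\top BY/m$ has mean zero, and it is $\tO_*(\|B\|/m)$ by \eqref{quad} and Lemma \ref{CW}. On $G$ we have $\xi\ge1/2$. On $G^c$ we use $|v^\top Bv|\le\|B\|$ and \eqref{bad}. This proves the first assertion. For the second, write $\E\,v^\top Bv=\E[(1-\xi)v^\top Bv]$ and apply the Cauchy--Schwarz inequality.
\end{proof}

For $m\ge2$, let $\hat\nu\in\cL_{m-1}$ be the projection of $\nu$ onto $v^\perp$. This is a random measure, determined by $v$.

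\begin{lemma}\label{increment}
The increment $\zeta=t(\hat\nu)-t(\nu)$ satisfies
\[
\zeta=\tO(\sqrt m),\qquad \zeta=\tO_*(1),\qquad \E\zeta=-\frac{2t}m+\tO(m^{-1/2}).
\]
\end{lemma}

\begin{proof}
Define a symmetric tensor $H$ and a matrix $T$ by
\[
H_{ijkl}=\E Y_iY_jY_kY_l-\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk},
\qquad T_{kl}=\sum_iH_{iikl},
\]
and write $H(y)=\langle H,y^{\otimes4}\rangle$. Then $\tr T=t$. More generally, the projection of $\nu$ onto a subspace $F$ has $t$-value $\langle H,P_F\otimes P_F\rangle$. Taking $P_F=\Id-vv^\top$ gives
\begin{equation}\label{zeta}
\zeta=-2v^\top Tv+H(v).
\end{equation}

\emph{Step 1: the first term.} For any matrix $B$ we have $\langle T,B\rangle=\Cov(|Y|^2,Y^\top BY)-2\tr B$. By \eqref{quad}, $\|T\|\le6\ell\sqrt m$. So $v^\top Tv=\tO(\sqrt m)$, and Lemma \ref{direction} gives
\begin{equation}\label{vTv}
v^\top Tv=\frac tm+\tO_*(m^{-1/2}),\qquad \E\,v^\top Tv=\frac tm+\tO(m^{-1}).
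\end{equation}

\emph{Step 2: the norm of $H$.} Let $A$ be a symmetric tensor of order three, with matrix slices $A_1,\dots,A_m$. Put
\[
f_j(y)=y^\top A_jy-\tr A_j,\qquad f(y)=\sum_jy_jf_j(y)-2\sum_jy_j\tr A_j .
\]
Then $\partial_jf=3f_j$, and $\E f_j(Y)^2\le4\ell\|A_j\|^2$ by \eqref{quad}. Lemma \ref{poincare} gives $\Var f(Y)\le36\ell^2\|A\|^2$. Moreover,
\[
|\E f(Y)|\le2\sqrt\ell\sum_j\|A_j\|+2\sqrt m\sum_j|b_j|\,\|A_j\|\le4\sqrt{\ell m}\,\|A\| .
\]
Let $H_i$ be the $i$-th slice of $H$. By the definition of $H$,
\[
\langle H_i,A\rangle=\E Y_if(Y)=\Cov(Y_i,f(Y))+b_i\,\E f(Y).
\]
Choosing $A=H_i$ gives $\|H_i\|\le6\ell+4|b_i|\sqrt{\ell m}$. Hence $\|H\|^2\le104\,\ell^2m$.

\emph{Step 3: the second term.} For a fixed unit vector $u$ we have $H(u)=\E\langle Y,u\rangle^4-3$, so $|H(v)|\le C$ by Lemma \ref{CW}. By Step 2,
\[
\E[\xi^2H(v)]=\frac{\E H(Y)}{m^2}=\frac{\|H\|^2+3t}{m^2}=\tO(m^{-1}).
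\]
Since $\E|\xi^2-1|=\tO(m^{-1/2})$, it follows that $\E H(v)=\tO(m^{-1/2})$. Combining this with \eqref{zeta} and \eqref{vTv} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{pf1}

Fix an integer $q\ge0$, which will be $n-p$. For $m\ge\max(q,1)$ and $\nu\in\cL_m$, set
\[
\varphi_m(\nu)=\theta\,\frac{m-q}{m^2}\,t(\nu).
\]
The first lemma describes one step of the chain. Its constants do not depend on $q$.

\begin{lemma}\label{step}
Let $m\ge2$, $m>q$ and $\nu\in\cL_m$, and put $w=\xi^s\exp\{\varphi_{m-1}(\hat\nu)-\varphi_m(\nu)\}$. Then
\begin{equation}\label{Ew}
\E w=g_m(s)\big(1+\tO(m^{-3/2})\big).
\end{equation}
Moreover, every $m\times m$ matrix $B$ with $\tr B=0$ satisfies
\begin{equation}\label{contract}
\E\big[w\,\|B_{v^\perp}\|^2\big]\le\Big(1-\frac2m+\tO(m^{-3/2})\Big)\|B\|^2\,\E w .
\end{equation}
\end{lemma}

\begin{proof}
Put $h_m=(m-q)/m^2$. Then $0\le h_{m-1}\le1/(m-1)$, and
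\[
h_{m-1}\Big(1-\frac2m\Big)-h_m=-\frac1{m^2}-\frac{m-q-1}{m^2(m-1)^2}=-\frac1{m^2}+O(m^{-3}).
\]
So the exponent $\eta=\varphi_{m-1}(\hat\nu)-\varphi_m(\nu)$ equals
\[
\eta=\theta\Big\{h_{m-1}\Big(\zeta+\frac{2t}m\Big)-\frac t{m^2}+O\Big(\frac{|t|}{m^3}\Big)\Big\}.
\]
Lemma \ref{increment} now gives
\begin{equation}\label{eta}
\eta=\tO(m^{-1/2}),\qquad \eta=\tO_*(m^{-1}),\qquad \E\eta=-\frac{\theta t}{m^2}+\tO(m^{-3/2}).
\end{equation}
In particular $|\eta|\le C$. On $G$, Taylor's formula gives
\begin{equation}\label{taylor}
w=1+s(\xi-1)+\theta(\xi-1)^2+\eta+O\big(|\xi-1|^3+|\eta|\,|\xi-1|+\eta^2\big).
\end{equation}
The remainder has expectation $\tO(m^{-3/2})$. By \eqref{bad}, the event $G^c$ contributes $O(m^{-3})$ to the expectation of $w$ and of each explicit term in \eqref{taylor}. Since $\E(\xi-1)=0$ and $\E(\xi-1)^2=(2m+t)/m^2$, we get
\[
\E w=1+\theta\,\frac{2m+t}{m^2}-\frac{\theta t}{m^2}+\tO(m^{-3/2})=1+\frac{s(s-1)}m+\tO(m^{-3/2}).
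\]
Together with \eqref{stirling}, this proves \eqref{Ew}.

For \eqref{contract} we may assume $\|B\|=1$. We may also assume that $m$ is large, because $\|B_{v^\perp}\|\le1$. We have
\begin{equation}\label{compress}
\|B_{v^\perp}\|^2\le\|P_{v^\perp}BP_{v^\perp}\|^2=1-|Bv|^2-|B^\top v|^2+(v^\top Bv)^2 .
\end{equation}
By \eqref{taylor} and \eqref{bad}, every random variable with $|Z|\le1$ satisfies
\[
\E(wZ)=\E Z+\tO(m^{-1/2})\|Z\|_2+O(m^{-3}).
\]
The matrices $B^\top B$ and $BB^\top$ have trace one and norm at most one. Lemma \ref{direction} therefore shows that $\E(w|Bv|^2)$ and $\E(w|B^\top v|^2)$ both equal $1/m+\tO(m^{-3/2})$. Since $\tr B=0$, it also shows that $\E[w(v^\top Bv)^2]=\tO(m^{-2})$. Insert these estimates in \eqref{compress} and use $\E w=1+O(1/m)$.
\end{proof}

The errors in \eqref{Ew} are summable, but they are not small when $m$ is bounded. The next lemma handles the last steps of the chain.

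\begin{lemma}\label{stein}
Let $X\sim\mu\in\cL_n$ have mean $b$. There is a matrix-valued function $\tau$ on $\R^n$ with $\E\|\tau(X)\|^2\le n\ell_n$ and the following property. For a subspace $F$ of dimension $M$, put
\[
\delta(F)^2=|P_Fb|^2+\int\|\tau(x)_F\|^2\,d\mu(x).
\]
Then every subspace $F_0\subset F$ of dimension $m$, where $1\le m\le M/2$, satisfies
\[
\Big|\E\Big(\frac{|P_{F_0}X|^2}m\Big)^s-g_m(s)\Big|\le C\big(\delta(F)+\sqrt m\,M^{-1/3}\big)^c .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel.} Consider $C^1$ vector fields $f$ such that $f$ and its Jacobian matrix $\nabla f$ have polynomial growth. By Lemma \ref{poincare},
\[
|\E\langle X-b,f(X)\rangle|\le\sum_i\sqrt{\Var f_i(X)}\le\sqrt{n\ell_n}\,\big(\E\|\nabla f(X)\|^2\big)^{1/2}.
\]
The Hahn--Banach and Riesz theorems give $\tau$ with $\E\|\tau(X)\|^2\le n\ell_n$ such that
\[
\E\langle X-b,f(X)\rangle=\E\langle\tau(X),\nabla f(X)\rangle
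\]
for all such $f$.

Put $Y=P_FX$, $\lambda=\tr(P_F\tau(X)P_F)/M$ and $\delta=\delta(F)$. For a field $f:F\to F$, apply the identity to $x\mapsto f(P_Fx)$ and use $P_F\tau(X)P_F=\lambda P_F+\tau(X)_F$. This gives
\begin{equation}\label{ibp}
\big|\E\langle Y,f(Y)\rangle-\E[\lambda\dv f(Y)]\big|
\le\delta\Big\{\big(\E|f(Y)|^2\big)^{1/2}+\big(\E\|\nabla f(Y)\|^2\big)^{1/2}\Big\}.
\end{equation}

\emph{Step 2: smooth test functions.} Let $\psi$ be smooth and compactly supported on $F_0$, with derivatives of orders $1,2,3$ bounded in norm by $\Lambda$. Let $\gamma(\psi)$ be its standard Gaussian mean. Following Barbour (1990), put $u=\int_0^\infty(\mathsf T_r\psi-\gamma(\psi))\,dr$, where $\mathsf T_r$ is the Ornstein--Uhlenbeck semigroup on $F_0$. Then
\[
\langle z,\nabla u(z)\rangle-\Delta u(z)=\psi(z)-\gamma(\psi).
\]
Since $\nabla^j\mathsf T_r\psi=e^{-jr}\mathsf T_r\nabla^j\psi$, the first three derivatives of $u$ are bounded by $\Lambda$. Hence $|\Delta u|$ and $|\nabla\Delta u|$ are at most $\sqrt m\,\Lambda$.

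Write $Z=P_{F_0}X$. Taking $f(y)=\nabla u(P_{F_0}y)$ in \eqref{ibp} gives
\begin{equation}\label{first}
\big|\E\psi(Z)-\gamma(\psi)-\E[(\lambda-1)\Delta u(Z)]\big|\le2\Lambda\delta .
\end{equation}
To remove $\lambda$, we use the remaining $k=M-m\ge m$ directions of $F$. Put $y_\perp=y-P_{F_0}y$ and take $f(y)=\Delta u(P_{F_0}y)\,y_\perp/k$. Then $\dv f(y)=\Delta u(P_{F_0}y)$. Also $\E|Y_\perp|^2=k$, so the braces in \eqref{ibp} are at most $3\Lambda\sqrt{m/k}\le3\Lambda$. Therefore
\begin{equation}\label{second}
\Big|\E\Big[\Big(\frac{|Y_\perp|^2}k-\lambda\Big)\Delta u(Z)\Big]\Big|\le3\Lambda\delta .
\end{equation}
By \eqref{quad} in dimension $k$,
\[
\E\Big|\frac{|Y_\perp|^2}k-1\Big|\le2\sqrt{\ell_k/k}\le CM^{-1/3}.
\]
Combining this with \eqref{first} and \eqref{second}, we obtain
\begin{equation}\label{smooth}
|\E\psi(Z)-\gamma(\psi)|\le C\Lambda\epsilon,\qquad \epsilon:=\delta+\sqrt m\,M^{-1/3}.
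\end{equation}

\emph{Step 3: powers.} For $0<\rho\le1$, choose a smooth $\omega:\R\to[0,1]$ that equals one on $[\rho,1/\rho]$, vanishes outside $[\rho/2,2/\rho]$, and satisfies $|\omega^{(j)}|\le C\rho^{-j}$ for $j\le3$. Take
\[
\psi(z)=(|z|^2/m)^s\,\omega(|z|^2/m).
\]
For this function we may take $\Lambda=C\rho^{-C}$, uniformly in $m$.

For every law in $\cL_m$ we have $\Prob(\xi\notin[\rho,1/\rho])\le C\sqrt\rho$. By \eqref{holder}, the cutoff changes $\E\xi^s$ by at most $C\rho^c$. This applies both to $Z$ and to the standard Gaussian vector. By \eqref{smooth}, the difference in the lemma is at most $C\rho^c+C\rho^{-C}\epsilon$. If $\epsilon<1$, take $\rho$ to be a small positive power of $\epsilon$. If $\epsilon\ge1$, take $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: a recursion.} Let $q=n-p$. For $q\le m\le n$, let $F_m$ be the orthogonal complement of $X_1,\dots,X_{n-m}$, and let $\cA_m$ be the $\sigma$-field generated by these vectors. Let $\mu_m$ be the projection of $\mu$ onto $F_m$. For $m>q$, put $Y_m=P_{F_m}X_{n-m+1}$ and $\xi_m=|Y_m|^2/m$.

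Given $\cA_m$, the vector $Y_m$ has law $\mu_m$, and $F_{m-1}=F_m\cap Y_m^\perp$. By induction, $\dim F_m=m$ and $\mu_m\in\cL_m$ almost surely. Gram--Schmidt orthogonalization gives
\begin{equation}\label{product}
D=\prod_{m=q+1}^nm\,\xi_m,\qquad\text{while}\qquad
\prod_{m=q+1}^nm^sg_m(s)=2^{ps}\frac{\Gamma_p(\frac n2+s)}{\Gamma_p(\frac n2)} .
\end{equation}

The same chain can be started from any $\nu\in\cL_m$ with $m\ge\max(q,1)$. For that chain, define
\[
R_m(\nu)=e^{-\varphi_m(\nu)}\,\E\prod_{j=q+1}^m\frac{\xi_j^s}{g_j(s)} .
\]
Since $\varphi_n(\mu)=\theta\kappa(\mu)p/n$, the theorem states that $|R_n(\mu)-1|\le Cn^{-c}$. Conditioning on the first vector gives
\begin{equation}\label{recursion}
R_m(\nu)=\frac{\E[w\,R_{m-1}(\hat\nu)]}{g_m(s)},\qquad m\ge2,\ m>q,
\end{equation}
with $w$ as in Lemma \ref{step}. If $q\ge1$ then $R_q=1$, and if $q=0$ then $R_1\le C$. The errors in \eqref{Ew} are summable, so
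\begin{equation}\label{bounded}
0\le R_m(\nu)\le C\qquad\text{for all }m,\ q\text{ and }\nu .
\end{equation}
We may therefore assume that $n$ is large.

\emph{Step 2: a change of measure.} Let $M=\lceil n^{1/4}\rceil$. By Lemma \ref{stein}, there is $c_1>0$ with the following property. If $\dim F=M$ and $\delta(F)\le n^{-1/8}$, then every subspace $F_0\subset F$ of dimension $1\le m\le n^{1/12}$ satisfies
\begin{equation}\label{good}
\Big|\frac{\E(|P_{F_0}X|^2/m)^s}{g_m(s)}-1\Big|\le Cn^{-c_1}\qquad\text{for all }s\in J .
\end{equation}
Put $N=\lfloor n^\alpha\rfloor$ with $\alpha=\min(c_1/2,1/12)$, and let $k=\max(N,q)$. Define
\[
w_m=\xi_m^s\,e^{\varphi_{m-1}(\mu_{m-1})-\varphi_m(\mu_m)},\qquad
W_j=\prod_{m=j+1}^n\frac{w_m}{\E(w_m\mid\cA_m)}\quad(k\le j\le n).
\]
The sequence $W_n,W_{n-1},\dots,W_k$ is a positive martingale with mean one. By \eqref{Ew},
\[
\prod_{m=k+1}^n\frac{\E(w_m\mid\cA_m)}{g_m(s)}=1+O(N^{-1/3})
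\]
almost surely, with a nonrandom constant. Iterating \eqref{recursion}, we get
\begin{equation}\label{reduce}
R_n(\mu)=\big(1+O(N^{-1/3})\big)\,\E[W_kR_k(\mu_k)] .
\end{equation}
If $q\ge N$, then $R_k=R_q=1$ and the proof is finished. From now on assume $q<N$, so that $k=N<M$.

\emph{Step 3: $\delta(F_M)$ is small.} Fix an $n\times n$ matrix $A$. For $m=n,n-1,\dots,M+1$, apply \eqref{contract} conditionally on $\cA_m$ with $B=A_{F_m}$. This gives
\begin{equation}\label{decay}
\E\big[W_M\|A_{F_M}\|^2\big]\le\|A\|^2\prod_{m=M+1}^n\Big(1-\frac2m+\frac{C\ell_m^C}{m^{3/2}}\Big)\le C\,\frac{M^2}{n^2}\,\|A\|^2 .
\end{equation}
We use \eqref{decay} twice. First take $A=\tau(x)$ and integrate over $x$ with respect to $\mu$. Then take $A=bb^\top$, for which $\|A_{F_M}\|^2=(1-1/M)|P_{F_M}b|^4$, and apply the Cauchy--Schwarz inequality. Together these give
\[
\E\big[W_M\,\delta(F_M)^2\big]\le\frac{CM^2\ell_n}n+\frac{CM}n\le\frac{C\ell_n}{\sqrt n}.
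\]
The event $\Omega=\{\delta(F_M)\le n^{-1/8}\}$ belongs to $\cA_M$. By the martingale property and Markov's inequality,
\begin{equation}\label{omega}
\E(W_N1_{\Omega^c})=\E(W_M1_{\Omega^c})\le C\ell_nn^{-1/4}.
\end{equation}

\emph{Step 4: the last $N-q$ factors.} On $\Omega$, the estimate \eqref{good} holds for every nonzero subspace of $F_N$. Conditioning one factor at a time, we obtain on $\Omega$
\[
\E\Big(\prod_{j=q+1}^N\frac{\xi_j^s}{g_j(s)}\,\Big|\,\cA_N\Big)=1+O(Nn^{-c_1}).
\]
Now use \eqref{good} with exponent $2$ and $F_0=F_N$. Since $g_N(2)=1+2/N$, it gives $|t(\mu_N)|\le CN^2n^{-c_1}$, and hence $|\varphi_N(\mu_N)|\le CNn^{-c_1}$. So $R_N(\mu_N)=1+O(n^{-c_1/2})$ on $\Omega$.

On $\Omega^c$ we use \eqref{bounded} and \eqref{omega}. Therefore
\[
\E[W_NR_N(\mu_N)]=1+O\big(n^{-c_1/2}+\ell_nn^{-1/4}\big),
\]
and \eqref{reduce} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{pf2}

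Let $q=n-p$ and $d=n!/q!$. For complex $s$ with $\mathrm{Re}\,s>-1/2$, define the analytic functions
\[
U(s)=e^{-s(s-1)\sigma^2/2}\,\E(D/d)^s,\qquad
\Psi(s)=\prod_{m=q+1}^ng_m(s)\,e^{-s(s-1)/m}.
\]
By \eqref{sigma},
\begin{equation}\label{mgf}
\E e^{xZ_n}=e^{x^2/2}\,U(x/\sigma).
\end{equation}
By \eqref{stirling}, $\Psi(s)=\exp\{O(|s|/(q+1))\}$ for complex $|s|\le1/4$. Theorem \ref{T1} and \eqref{product} give
\begin{equation}\label{real}
U(s)=\Psi(s)+O(n^{-c})\qquad\text{for real }|s|\le1/4 .
\end{equation}

(i) For large $n$ we have $\sigma\ge y/2$. We also have $\sigma(q+1)\to\infty$. Indeed, if $y<1$ then $q\to\infty$, and if $y=1$ then
\[
\sigma^2\ge2\log\frac{n+1}{q+1}-2\to\infty .
\]
So \eqref{mgf} and \eqref{real} give $\E e^{xZ_n}\to e^{x^2/2}$ for every real $|x|\le y/8$. This implies convergence in distribution to $N(0,1)$.

(ii) We extend the bound on $U$ from the real axis to a small disc. Since $\kappa(\mu)\le4\ell_n$, we have $\sigma^2\le C\log n$. From $|\E(D/d)^s|\le\E(D/d)^{\mathrm{Re}\,s}$ and \eqref{real}, it follows that $|U-\Psi|\le Cn^C$ on the disc $|s|\le1/4$.

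In the upper or lower half of this disc, the harmonic measure of the semicircle at the point $s$ is $O(|s|)$. On the diameter we have \eqref{real}. The two-constants theorem (Ransford (1995), Theorem 4.3.7) therefore gives
\[
\log|U(s)-\Psi(s)|\le C+(-c+C|s|)\log n .
\]
Hence there is a universal $c_0>0$ such that $|U(s)|\le C$ for $|s|\le c_0$. Since $U(0)=1$, the Schwarz lemma gives $|U(s)-1|\le C|s|$ there. By \eqref{mgf},
\[
\big|\E e^{ixZ_n}-e^{-x^2/2}\big|\le\frac{C|x|}\sigma\,e^{-x^2/2}\qquad\text{for real }|x|\le c_0\sigma .
\]
Esseen's smoothing inequality on $[-c_0\sigma,c_0\sigma]$ gives the bound $C/\sigma$. \qed

\subsection{Proof of Theorem \ref{T3} and Corollary \ref{C1}}\label{pf3}

\begin{proof}[Proof of Theorem \ref{T3}]
The vector $(1,\widetilde X)\in\R^{n+1}$ is log-concave, and its matrix of second moments is $\Id_{n+1}$. So its law $\mu$ belongs to $\cL_{n+1}$. Since $\beta_K\le4\ell_n$ by \eqref{quad},
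\[
\kappa(\mu)=\frac{n\beta_K}{n+1}-2=\beta_K-2+O\Big(\frac{\log n}n\Big).
\]
Let $D$ be the Gram determinant of $(1,\widetilde X_0),\dots,(1,\widetilde X_n)$. Then
\begin{equation}\label{DV}
\sqrt D=n!\,|\mathrm{conv}(\widetilde X_0,\dots,\widetilde X_n)|=\frac{n!\,V(K)}{L_K^n}.
\end{equation}
Part (i) is Theorem \ref{T1} in dimension $n+1$, with $p=n+1$ and $s=a/2$.

For $a=1$ the ratio of multivariate Gamma functions telescopes to $\Gamma(n/2+1)/\sqrt\pi$. Stirling's formula gives
\[
\frac{2^{(n+1)/2}\,\Gamma(n/2+1)}{\sqrt\pi\,n!}=\frac1{\sqrt\pi}\Big(\frac en\Big)^{n/2}\big(1+O(n^{-1})\big),
\]
which proves (ii).

For (iii), Lemma \ref{thin} shows that $\sigma^2=2\log n+O(1)$ in \eqref{sigma}. Hence $\log(n+1)!-\sigma^2/2=\log n!+O(1)$. By \eqref{DV},
\[
\sigma Z_{n+1}=2\Big(\log V(K)-n\log L_K+\frac12\log n!\Big)+O(1),
\]
where the $O(1)$ term is not random. Apply Theorem \ref{T2}(ii). The bounded changes in the centering and in the variance alter the normal distribution function by $O(1/\sqrt{\log n})$.
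\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The barycentric coordinates $x_0,\dots,x_n$ of a uniform point in $S_n$ have the Dirichlet law with all parameters equal to one. On the hyperplane $\sum x_i=1$, their covariance is the identity divided by $(n+1)(n+2)$, and the simplex has volume $\sqrt{n+1}/n!$. Moreover,
\[
\E\sum_ix_i^2=\frac2{n+2},\qquad
\E\Big(\sum_ix_i^2\Big)^2=\frac{4(n+6)}{(n+2)(n+3)(n+4)} .
\]
Since $|\widetilde X|^2=(n+1)(n+2)\big(\sum_ix_i^2-\frac1{n+1}\big)$, it follows that
\[
L_{S_n}^n=\frac{n!}{(n+1)^{(n+1)/2}(n+2)^{n/2}},\qquad
\beta_{S_n}=\frac{4(n+1)^2}{(n+3)(n+4)} .
\]
For the cube, $L_{Q_n}^2=1/12$ and $\beta_{Q_n}=4/5$. For the ball,
\[
L_{B_n}^n=\frac{\Gamma(n/2+1)}{(\pi(n+2))^{n/2}},\qquad \beta_{B_n}=\frac4{n+4}.
\]
Insert these values in \eqref{mean} and apply Stirling's formula.
\end{proof}

\end{document}
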